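\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Question*}{Question}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\ud{\mathrm{d}}
\def\diff{\operatorname{Diff}}
\def\Leb{\operatorname{Leb}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}\def\PH{\mathcal{PH}}

\keywords{robust transitivity, partial hyperbolicity, periodic measure, ergodic measure, quasi hyperbolic string, entropy}

\begin{document}

\title[Density of ergodic measures]{On the density of ergodic measures for robustly transitive diffeomorphisms}
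\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $C^1$-generic robustly transitive diffeomorphism, the periodic measures are dense among all invariant measures \cite{ABC}. By shadowing quasi hyperbolic strings, Bonatti and Zhang \cite{BZ,BZ2} extended other generic properties of the invariant measures to open and dense sets. It was not known whether this density extends in the same way.

We show that it does not. We consider partially hyperbolic diffeomorphisms that preserve an oriented one-dimensional center, and one-parameter families that push them along the center. We prove that:
\begin{itemize}
\item for almost every parameter, a limit of ergodic measures can mix positive and negative center exponents only to an extent bounded by its entropy;
\item for a residual set of parameters, if the strong foliations are minimal, every convex combination of hyperbolic periodic measures is a limit of periodic measures.
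\end{itemize}
Hence, as soon as periodic orbits of both indices are present, the density of ergodic measures fails on a $C^r$-dense set, for every $r\ge1$. In the standard robustly transitive examples it nevertheless holds $C^r$-generically.
\end{abstract}

\maketitle

\section{Introduction}

In 1970, K. Sigmund \cite{S} proved that every invariant probability measure of a hyperbolic basic set is a weak$*$-limit of periodic measures. In particular the ergodic measures are dense, and a generic invariant measure is ergodic. In the same decade M. Shub \cite{Sh} and R. Ma\~n\'e \cite{M} found diffeomorphisms that are robustly transitive and have periodic orbits of different indices. Many more were later built with blenders \cite{BD}. One would like to know how much of Sigmund's theorem survives for these systems.

Two kinds of answers are available.
\begin{itemize}
\item \emph{With perturbations.} Abdenur, Bonatti and Crovisier \cite{ABC} proved that the whole theorem holds on the isolated transitive sets of $C^1$-generic diffeomorphisms. Their proof rests on the $C^1$ closing and connecting lemmas.
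\item \emph{Without perturbations.} Bonatti and Zhang \cite{BZ} find the periodic orbits they need by applying the shadowing lemma of Liao and Gan to an orbit segment that first gathers enough center contraction. This gives results on open and dense sets. When the center is one-dimensional and the strong foliations are minimal, it shows that open and densely the closure of the set of ergodic measures is a union of two convex sets, one for each index \cite{BZ2}. See also \cite{DGS,YZ} and the recent paper \cite{CD}.
\end{itemize}
The second method does not decide whether that union is convex, and the first is confined to the $C^1$ topology. To our knowledge both parts of the following question were open.

\begin{Question*}
Are the ergodic measures dense among the invariant measures for an open and dense set of robustly transitive diffeomorphisms? Are they dense for a $C^r$-generic one, when $r\ge2$?
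\end{Question*}

We answer the first part in the negative. We answer the second part in the affirmative for the class of \cite{BZ2}, when the center is oriented and its orientation is preserved.

Both answers concern orbit segments along which the center is first contracted and then expanded. We call them \emph{valleys}. An orbit that alternates between the two indices has to cross valleys, and we study them in two directions.
\begin{itemize}
\item If one orbit goes exactly from a center contracting saddle to a center expanding one, then long pieces of it are quasi hyperbolic strings. The closing argument of \cite{BZ} turns them into periodic orbits with any prescribed proportions.
\item In \cite{BZ} valleys are crossed inside a blender, at the price of a tail whose length is proportional to the depth of the valley. We prove that for almost every parameter such a price must be paid, in entropy. Each side of a valley is rigid under shadowing, so a deep valley with a given itinerary exists only for very few parameters. We then control the valleys of all orbits at every scale at once.
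\end{itemize}

Some earlier work is close to ours. Examples of homoclinic classes whose ergodic measures are not dense appear in \cite{BBG}. For geometric Lorenz attractors, density holds $C^r$-generically and fails $C^r$-densely \cite{STW}; there the failure comes from the measure at the singularity being isolated. Perturbing by a flow transverse to $E^s\oplus E^u$ is the method of Gan and Shi \cite{GS}. The second point above is a nonlinear relative of a problem of Bochi and Fayad on products of matrices with rare rotations \cite{BF}. It was studied by parameter exclusion in \cite{FK,AR}, for rotations whose frequency tends to zero. Here we have to allow a positive frequency of exceptional times. The phrase ``control at any scale'' is borrowed from \cite{BBD}, where one orbit is constructed; our statement concerns all orbits and its proof is different.

We first state the results for open sets of diffeomorphisms, and then the results for families from which they follow.

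\subsection{Results for open sets of diffeomorphisms}

Let $M$ be a closed manifold and $1\le r\le\infty$. We denote by $\PH^r_+(M)$ the set of $f\in\diff^r(M)$ having a partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$ such that $E^c$ is one-dimensional and oriented, and $Df$ preserves its orientation. We write $\lambda^c$ for the Lyapunov exponent along $E^c$, and $\mu_P$ for the invariant probability measure on a periodic orbit $P$.

Let $\cN^r(M)\subset\PH^r_+(M)$ be the set of diffeomorphisms having periodic orbits $P,Q$ with $\lambda^c(P)<0<\lambda^c(Q)$. It is open, and the robustly transitive examples of \cite{Sh,M,BD} can be taken in it.

\begin{mainthm}\label{t.dense}
For every $1\le r\le\infty$ there is a dense subset of $\cN^r(M)$ whose elements have the following property. If $P,Q$ are any periodic orbits with $\lambda^c(P)<0<\lambda^c(Q)$ and $0<\alpha<1$, then $\alpha\mu_P+(1-\alpha)\mu_Q$ is not a weak$*$-limit of ergodic measures.

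In particular, there is no non-empty open subset of $\cN^r(M)$ all of whose elements have their ergodic measures dense among their invariant measures.
\end{mainthm}

For the next statement we consider two properties of a diffeomorphism:
\begin{itemize}
\item[(M)] every leaf of the strong stable and of the strong unstable foliation is dense in $M$;
\item[(P)] every ergodic measure is a weak$*$-limit of hyperbolic periodic measures.
\end{itemize}
In dimension three, both hold $C^1$-open and densely among the robustly transitive non-hyperbolic diffeomorphisms close to the product of an Anosov map with a circle rotation, or to the time-one map of a transitive Anosov flow \cite{BDU,BZ2,DGS}.

\begin{mainthm}\label{t.both}
Let $\cU\subset\cN^1(M)$ be an open set whose elements satisfy {\rm(M)} and {\rm(P)}, and let $1\le r\le\infty$. Then $\cU\cap\diff^r(M)$ contains:
\begin{itemize}
\item a $C^r$-residual subset for which the periodic measures are dense among the invariant measures;
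\item a $C^r$-dense subset for which the ergodic measures are nowhere dense among the invariant measures.
\end{itemize}
\end{mainthm}

\subsection{Results for monotone families}

Let $f\in\PH^2_+(M)$. Let $X$ be a smooth vector field whose component along $E^c$ is everywhere positive, and let $X^t$ be its flow. A \emph{monotone family} is a family
$$f_t=X^t\circ f,\qquad t\in I=[-t_*,t_*],$$
where $t_*>0$ is small enough for the conditions of Section~\ref{s.families} to hold.

\begin{mainthm}\label{t.residual}
Let $(f_t)_{t\in I}$ be a monotone family whose elements satisfy {\rm(M)}. For a residual set of parameters $t$, every finite convex combination of hyperbolic periodic measures of $f_t$ is a weak$*$-limit of hyperbolic periodic measures.
\end{mainthm}

For an invariant measure $\mu$, not necessarily ergodic, let
$$\chi^\pm(\mu)=\int\max\{\pm\lambda^c,0\}\,d\mu .$$
The next theorem is the main result. It assumes no form of transitivity.

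\begin{mainthm}\label{t.typical}
Let $(f_t)_{t\in I}$ be a monotone family. For Lebesgue almost every $t\in I$, every weak$*$-limit $\mu$ of ergodic measures of $f_t$ satisfies
$$\min\{\chi^+(\mu),\chi^-(\mu)\}\le 64\,h_\mu(f_t).$$
\end{mainthm}

\begin{Remark}\rm
\begin{enumerate}
\item The constant $64$ is not meant to be optimal, but it cannot be replaced by $0$. The periodic orbits of \cite[Section 4]{BZ} follow a center contracting orbit and then a center expanding blender, for arbitrarily long times of comparable lengths. They exist robustly, and their limit measures have $\chi^+>0$ and $\chi^->0$.
\item If $f$ preserves volume and $X$ is divergence free, the family preserves volume. Such an $X$ exists near the product of an Anosov map with a rotation. So there, for $r\ge2$, Theorem~\ref{t.dense} also holds among conservative diffeomorphisms.
\item The orientation of the center is used in an essential way. We prove nothing when it is not preserved, or when the center has higher dimension.
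\end{enumerate}
\end{Remark}

\section{Preliminaries}

We collect three tools: the linear estimates along a monotone family, the shadowing lemma, and an inequality bounding the variation of a sequence in terms of its valleys.

\subsection{Estimates along a monotone family}\label{s.families}

We use a Riemannian metric adapted to $f$ \cite{Go}, with distance $\ud$. We take $t_*\le 1/2$ so small that the following holds.

Every $f_t$ belongs to $\PH^2_+(M)$, and its splitting depends continuously on $(t,x)$. Let $e^c$ be the positive unit vector of $E^c$. We write a tangent vector as $v=v^s+v^ce^c+v^u$ with $v^c\in\R$, and we use the norm $|v|=\|v^s\|+|v^c|+\|v^u\|$, which is uniformly equivalent to $\|v\|$. Set
$$\varphi(x)=\log\|Df_t|_{E^c(x)}\|,\qquad S_k(x)=\sum_{i=0}^{k-1}\varphi(f_t^i(x)).$$
The parameter $t$ will always be clear from the context. There is $\theta\in(0,1)$ such that
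\begin{equation}\label{e.ph}
\|Df_t\,v^s\|\le\theta\min\{1,e^{\varphi}\}\|v^s\|,\qquad
\|Df_t\,v^u\|\ge\theta^{-1}\max\{1,e^{\varphi}\}\|v^u\|.
\end{equation}
There are $\gamma\in(0,1]$ and $\kappa>0$ such that, for all $t$ and at all points,
\begin{equation}\label{e.positive}
X^c-\gamma\big(\|X^s\|+\|X^u\|\big)\ge2\kappa .
\end{equation}
We also fix $\Gamma\ge1$ with $\|Df_t^{\pm1}\|\le e^\Gamma$ for all $t$.

The map $(t,x)\mapsto f_t(x)$ is $C^2$, and $\partial_tf_t=X\circ f_t$. Let $y$ be close to $x$, let $\tau$ be small, and put $v=\exp_x^{-1}(y)$. Taylor's formula gives
\begin{equation}\label{e.taylor}
\exp_{f_t(x)}^{-1}\big(f_{t+\tau}(y)\big)=Df_t(x)\,v+\tau X(f_t(x))+\rho,\qquad|\rho|\le C_0(|v|+|\tau|)^2,
\end{equation}
with a uniform constant $C_0$.

\subsection{A shadowing lemma}

Let $g\in\diff^1(M)$ have a continuous invariant splitting $TM=E\oplus F$, and let $\lambda<0$. Write $m(\cdot)$ for the conorm. The segment $x,\dots,g^n(x)$ is a \emph{$\lambda$-quasi hyperbolic string} if, for $0\le k<n$,
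$$\sum_{i=0}^{k}\log\|Dg|_{E(g^ix)}\|\le(k+1)\lambda,\qquad
\sum_{i=k}^{n-1}\log m(Dg|_{F(g^ix)})\ge-(n-k)\lambda,$$
and $\log\|Dg|_{E(g^kx)}\|-\log m(Dg|_{F(g^kx)})\le2\lambda$.

\begin{lemma}[Liao, Gan \cite{G}]\label{l.shadow}
For every $\lambda<0$ there are $L,\delta_0>0$ with the following property. If $x,\dots,g^n(x)$ is a $\lambda$-quasi hyperbolic string and $\ud(x,g^n(x))\le\delta\le\delta_0$, then there is $x'$ with $g^n(x')=x'$ and $\ud(g^i(x),g^i(x'))\le L\delta$ for $0\le i<n$.
\end{lemma}

\subsection{Valleys and total variation}

\begin{definition}
Let $z_0,\dots,z_m$ be real numbers and $T>0$. An integer interval $[a,b]$ is a \emph{$T$-valley} if it contains an index $i$ with $z_i\le\min\{z_a,z_b\}-T$. We denote by $V(T)$ the largest number of $T$-valleys any two of which share at most an endpoint.

An orbit segment $x_0,\dots,x_n$ of $f_t$ is a \emph{$T$-valley of length $n$} if $[0,n]$ is a $T$-valley of the sequence $S_k(x_0)$.
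\end{definition}

The next lemma is a form of the ``elder rule'' of persistent homology.

\begin{lemma}\label{l.variation}
For every sequence $0<T_0<T_1<\cdots$ tending to infinity,
$$\sum_{i=0}^{m-1}|z_{i+1}-z_i|\le 2\max_i z_i-z_0-z_m+2mT_0+2\sum_{j\ge0}T_{j+1}V(T_j).$$
\end{lemma}

\begin{proof}
A \emph{well at level $y$} is a maximal integer interval in $\{i:z_i<y\}$ that contains neither $0$ nor $m$. Let $b(y)$ be the number of these wells. Count the indices $i$ such that exactly one of $z_i,z_{i+1}$ is less than $y$. There are none if $y>\max z_i$, and otherwise there are $2b(y)+1_{\{z_0<y\}}+1_{\{z_m<y\}}$. Integrating in $y$ gives
$$\sum_i|z_{i+1}-z_i|=2\max_i z_i-z_0-z_m+2\int b(y)\,dy.$$

The \emph{bottom} of a well is the first index at which $z$ is minimal on it. The levels at which $i$ is the bottom of a well form an interval, possibly empty, with left endpoint $z_i$. Let $D_i$ be its length. Then $\int b=\sum_iD_i$ and $D_0=0$.

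If $D_i>T$, let $W_i$ be the well with bottom $i$ at level $z_i+T$. Together with its two neighbours it forms a $T$-valley. Consider two such indices with $z_i\le z_{i'}$. If $W_i$ meets $W_{i'}$ or is adjacent to it, then $W_i\subset W_{i'}$. This forces $z_i=z_{i'}$, hence $W_i=W_{i'}$ and $i=i'$. So these valleys share at most endpoints, and $\#\{i:D_i>T\}\le V(T)$. It follows that $\sum_iD_i\le mT_0+\sum_jT_{j+1}V(T_j)$.
\end{proof}

\section{Periodic orbits crossing a valley: proof of Theorem~\ref{t.residual}}

We begin with the closing argument. It follows the proof of \cite[Proposition 3.1]{BZ}, with an exact connection in place of the blender.

\begin{proposition}\label{p.closing}
Let $g\in\PH^1_+(M)$ satisfy {\rm(M)}. Let $P,Q$ be periodic orbits with $\lambda^c(P)<0<\lambda^c(Q)$ and $W^u(P)\cap W^s(Q)\neq\emptyset$. Then for every $\alpha\in[0,1]$ the measure $\alpha\mu_P+(1-\alpha)\mu_Q$ is a limit of hyperbolic periodic measures.
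\end{proposition}

\begin{proof}
Let $\bar\lambda=\alpha\lambda^c(P)+(1-\alpha)\lambda^c(Q)$. The set of $\alpha$ for which the conclusion holds is closed, and the hypotheses are preserved when we replace $(g,P,Q)$ by $(g^{-1},Q,P)$. So we may assume that $0<\alpha<1$ and $\bar\lambda<0$.

Choose a metric in which $g$ satisfies \eqref{e.ph}, and in which the three bundles are so close to orthogonal that
$$\log\|Dg|_{E^s\oplus E^c}\|\le\varphi+\min\{|\bar\lambda|/4,\ |\log\theta|/2\}.$$
Put $\lambda=\frac14\max\{\bar\lambda,\log\theta\}$. A segment starting at $x$ is then a $\lambda$-quasi hyperbolic string for $(E^s\oplus E^c)\oplus E^u$ as soon as
\begin{equation}\label{e.string}
S_i(x)\le i\bar\lambda/2\quad\text{for all $i$ up to its length.}
\end{equation}
Let $L,\delta_0$ be given by Lemma~\ref{l.shadow}.

Choose $p\in P$ with $S_i(p)\le i\lambda^c(P)$ for all $i\ge0$, and choose $z\in W^u(p)\cap W^s(Q)$. Let $\eta=\alpha|\bar\lambda|/8$. Let $\delta\le\delta_0$ be so small that $\varphi$ varies by at most $\eta$ between points at distance at most $2\delta$.

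The local stable manifold $W^s_{\delta/2}(p)$ is transverse to the strong unstable foliation $\cF^u$ and has complementary dimension. By (M), compactness and uniform expansion, there is $k$ such that $g^k(\cF^u_\delta(y))$ meets $W^s_{\delta/2}(p)$ for every $y\in M$.

For large $n$, let $a=\alpha n+O(1)$ be a multiple of the period of $p$. Choose $y\in\cF^u_\delta(g^{n-a}(z))$ with $g^k(y)\in W^s_{\delta/2}(p)$, and set $x=g^{-n}(y)$. Then
$$\ud\big(g^i(x),g^{i-a}(z)\big)\le\theta^{n-i}\delta\qquad(0\le i\le n).$$
In particular $x\to p$ as $n\to\infty$, so $\ud(x,g^{n+k}(x))\le\delta$ for large $n$. Moreover there is $i_0$, independent of $n$, such that $g^i(x)$ is $2\delta$-close to $g^i(p)$ for $i\le a-i_0$, and follows $Q$ within $2\delta$ for $a+i_0\le i\le n$.

We check \eqref{e.string}. For $i\le a-i_0$ we have $S_i(x)\le i(\lambda^c(P)+\eta)\le i\bar\lambda/2$. For $a-i_0<i\le n+k$ we have
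\begin{align*}
S_i(x)&\le\min\{i,a\}\,\lambda^c(P)+\max\{i-a,0\}\,\lambda^c(Q)+\eta n+O(1)\\
&\le i\bar\lambda+\eta n+O(1),
\end{align*}
since a convex function lies below its chord. Here $i\ge\alpha n/2$, so $\eta n\le i|\bar\lambda|/4$, and \eqref{e.string} holds for large $n$.

Lemma~\ref{l.shadow} gives a periodic orbit that $L\delta$-shadows this segment. If $\delta$ is small and then $n$ is large, its measure is as close as we wish to $\alpha\mu_P+(1-\alpha)\mu_Q$. Its center exponent is then close to $\bar\lambda$, so it is hyperbolic.
\end{proof}

Next we create the connection by moving the parameter, in the spirit of \cite{GS}.

\begin{proposition}\label{p.connecting}
Let $(f_t)$ be a monotone family, and let $t_0$ be an interior parameter such that $f_{t_0}$ satisfies {\rm(M)}. Let $P,Q$ be periodic orbits of $f_{t_0}$ with $\lambda^c(P)<0<\lambda^c(Q)$. Then there are parameters $t$ arbitrarily close to $t_0$ for which the continuations satisfy $W^u(P_t)\cap W^s(Q_t)\ne\emptyset$.
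\end{proposition}

\begin{proof}
We may take $t_0=0$. If $(x_k(t))_k$ is an orbit of $f_t$ depending differentiably on $t$, then
\begin{equation}\label{e.variational}
\dot x_{k+1}=Df_t\,\dot x_k+X,\qquad\text{and so}\qquad\dot x^c_{k+1}\ge e^{\varphi(x_k)}\dot x^c_k+2\kappa .
\end{equation}

Fix $p\in P$ and $q\in Q$. Summing \eqref{e.variational} over one period of $q$ and using $\lambda^c(Q)>0$, we get $\dot q_0^{\,c}<0$.

Let $\xi_t$ parametrize the local unstable manifold of $p_t$ by the closed unit ball, with $(t,y)\mapsto\xi_t(y)$ of class $C^1$. We claim that $(\partial_t\xi_t)^c\ge0$. Let $x_k(t)=f_t^k(\xi_t(y))$ for $k\le0$. When $k$ is a multiple of the period, $x_k(t)$ lies in the image of $\xi_t$. Then $\dot x_k$ differs from a value of $\partial_t\xi_t$ by a vector of $E^u$, so $\dot x_k^c$ is bounded. By \eqref{e.variational}, $\dot x_0^c\ge e^{S_{|k|}(x_k)}\dot x^c_k$. The right-hand side tends to $0$ because $\lambda^c(P_t)<0$, and the claim follows.

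Choose charts $(\mathsf s_t,\mathsf c_t,\mathsf u_t)$ centered at $q_t$, jointly $C^1$ in $(t,x)$, in which the local stable manifold of $q_t$ is $\{\mathsf c_t=0,\ \mathsf u_t=0\}$. We require their derivative at $(0,q)$ to be $v\mapsto(v^s,v^c,v^u)$. Given $\omega>0$, there is a neighborhood $\mathcal W$ of $(0,q)$ such that every curve $(t,z(t))$ in $\mathcal W$ satisfies
\begin{equation}\label{e.chart}
\Big|\frac{d}{dt}\mathsf c_t(z)-\dot z^c+\dot q_0^{\,c}\Big|+
\Big\|\frac{d}{dt}\mathsf u_t(z)-\dot z^u+\dot q_0^{\,u}\Big\|\le\omega(1+|\dot z|).
\end{equation}

By (M), there are points $z_0=f_0^n(\xi_0(y_0))$ arbitrarily close to $q$, with $n\ge1$, $\|y_0\|\le1/2$ and $\mathsf u_0(z_0)=0$. The foliation $\cF^u$ is transverse to $\{\mathsf u_t=0\}$. So the implicit function theorem gives a curve $z(t)=f_t^n(\xi_t(y(t)))$ through $z_0$ with $\mathsf u_t(z(t))=0$. It can be continued as long as $(t,z(t))$ stays in a compact part of $\mathcal W$ and $\|y(t)\|\le 3/4$.

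Below, $C$ denotes constants independent of $n$, $z_0$ and the small number $\omega$. Apply \eqref{e.variational} to $x_k(t)=f_t^k(\xi_t(y(t)))$ for $0\le k\le n$. The vector $\dot x_0$ differs from $\partial_t\xi_t$ by a vector of $E^u$. Using \eqref{e.ph} and the claim, we get
$$\|\dot z^s\|\le C,\qquad\dot z^c\ge2\kappa,\qquad\|\dot y\|\le C(1+\|\dot z^u\|).$$
Since $\mathsf u_t(z(t))=0$, inequality \eqref{e.chart} gives $\|\dot z^u\|\le C+\omega(1+|\dot z|)$. For small $\omega$ it follows that $1+|\dot z|+\|\dot y\|\le C\dot z^c$. Using \eqref{e.chart} again and $\dot q_0^{\,c}<0$, we obtain $\frac d{dt}\mathsf c_t(z)\ge\frac12\dot z^c$. Therefore
$$1+|\dot z|+\|\dot y\|\le C\,\frac d{dt}\mathsf c_t(z(t)).$$

Now move $t$ in the direction that decreases $|\mathsf c_t(z(t))|$. As long as this quantity has not vanished, $(t,z,y)$ has moved by at most $C|\mathsf c_0(z_0)|$. If $z_0$ is close enough to $q$, the curve can therefore be continued until $\mathsf c_t(z(t))=0$. At that parameter $z(t)\in W^u(P_t)\cap W^s(Q_t)$, and $|t|\le C|\mathsf c_0(z_0)|$.
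\end{proof}

\begin{lemma}\label{l.baire}
Let $\cX$ be a second countable Baire space of diffeomorphisms in $\PH^1_+(M)$ that satisfy {\rm(M)}, with a topology at least as fine as the $C^1$ topology. Assume that for every $g\in\cX$ and all periodic orbits of $g$ with $\lambda^c(P)<0<\lambda^c(Q)$, there are $g'\in\cX$ arbitrarily close to $g$ with $W^u(P_{g'})\cap W^s(Q_{g'})\neq\emptyset$.

Then for a residual set of $g\in\cX$, every finite convex combination of hyperbolic periodic measures is a limit of hyperbolic periodic measures.
\end{lemma}

\begin{proof}
There is a countable family of triples $(\cO,P,Q)$ with the following properties. The set $\cO\subset\cX$ is open; $P_g$ and $Q_g$ are periodic orbits depending continuously on $g\in\cO$, with $\lambda^c(P_g)<0<\lambda^c(Q_g)$; and every such pair of orbits of every $g\in\cX$ occurs in some triple.

Fix a triple, a rational $\alpha\in[0,1]$ and an integer $k\ge1$. Consider the set of $g\in\cO$ having a hyperbolic periodic measure at distance less than $1/k$ from $\alpha\mu_{P_g}+(1-\alpha)\mu_{Q_g}$. It is open, and by Proposition~\ref{p.closing} it is dense in $\cO$. Its union with $\cX\setminus\overline\cO$ is open and dense in $\cX$. Intersecting these countably many sets gives a residual set on which the conclusion holds for combinations of two orbits with exponents of opposite signs.

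By (M), hyperbolic periodic orbits of the same index are homoclinically related. So any finite number of them lie in one hyperbolic basic set. By Sigmund's theorem \cite{S}, a convex combination of their measures is a limit of periodic measures of that index. This reduces the general case to the previous one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.residual}]
Apply Lemma~\ref{l.baire} to the interior of $I$. Its hypothesis is Proposition~\ref{p.connecting}.
\end{proof}

\section{Control of the valleys at any scale: proof of Theorem~\ref{t.typical}}

Throughout this section $(f_t)_{t\in I}$ is a monotone family. We first show that a deep valley with a given itinerary exists only for an exponentially small set of parameters. We then combine these estimates over all depths.

\subsection{A valley cannot be shadowed at another parameter}

\begin{lemma}\label{l.rigid}
The following holds for all large $T$. Let $x_0,\dots,x_n$ be a $T$-valley of $f_t$ with $n\le T^{5/4}$. Let $y_0,\dots,y_n$ be an orbit segment of $f_{t+\tau}$, where $0\le\tau\le1/T$, such that $\ud(x_k,y_k)\le1/T$ for all $k$. Then $\tau\le e^{-T/2}$.
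\end{lemma}

\begin{proof}
Let $v_k=\exp_{x_k}^{-1}(y_k)$, $\varphi_k=\varphi(x_k)$ and $S_k=S_k(x_0)$. Define
$$F_k=v_k^c-\gamma\|v_k^s\|+\gamma\|v_k^u\|.$$
By \eqref{e.taylor}, $v_{k+1}=Df_tv_k+\tau X+\rho_k$ with $|\rho_k|\le C_1T^{-1}(|v_k|+\tau)$, for a uniform constant $C_1$. By \eqref{e.ph} and \eqref{e.positive},
$$F_{k+1}\ge e^{\varphi_k}F_k+e^{-\Gamma}\gamma(1-\theta)\big(\|v^s_k\|+\|v_k^u\|\big)+2\kappa\tau-|\rho_k|.$$
Since $|v_k|\le|F_k|+2(\|v_k^s\|+\|v_k^u\|)$, for large $T$ this gives
$$F_{k+1}\ge e^{\varphi_k}F_k-C_1T^{-1}|F_k|+\kappa\tau.$$
With $\eta=2C_1e^\Gamma/T$ we deduce
\begin{equation}\label{e.F}
F_{k+1}\ge\begin{cases}e^{\varphi_k-\eta}F_k+\kappa\tau&\text{if }F_k\ge0,\\ e^{\varphi_k+\eta}F_k+\kappa\tau&\text{if }F_k<0.\end{cases}
\end{equation}
For large $T$ we also have $n\eta\le T/4$ and $|F_0|,|F_n|\le1$.

Let $m$ be such that $S_m\le-T$ and $S_n-S_m\ge T$. By induction, \eqref{e.F} gives $F_k\ge\kappa\tau-e^{S_k+k\eta}$ for $k\ge1$. In particular $F_m\ge\kappa\tau-e^{-3T/4}$.

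Suppose that $\tau>e^{-T/2}$. Then $F_m\ge\frac\kappa2e^{-T/2}$. By \eqref{e.F} the sequence stays positive after time $m$, and
$$F_n\ge e^{S_n-S_m-n\eta}F_m\ge\tfrac\kappa2e^{T/4}>1.$$
This is a contradiction.
\end{proof}

\subsection{The parameters of a given itinerary}

We fix a finite cover of $M$ by open balls $U_a=B(z_a,\varepsilon)$, $a\in\cA$, and we write $U'_a=B(z_a,2\varepsilon)$. The radius $\varepsilon$ is chosen once and for all in the next lemma. A word $a_0\cdots a_n$ \emph{codes} a segment $x_0,\dots,x_n$ if $x_k\in U_{a_k}$ for all $k$.

The next lemma is a quantitative form of the entropy expansiveness of these diffeomorphisms; compare \cite{DFPV,LVY}.

\begin{lemma}\label{l.cover}
If $\varepsilon$ is small, there is $D$ with the following property. For every $t\in I$, every word $a_0\cdots a_\ell$ with $\ell\ge1$ and every $\delta\in(0,1)$, the set
$$\{x:\ f_t^k(x)\in U'_{a_k}\text{ for }0\le k\le\ell\}$$
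can be split into at most $(D\ell/\delta)^D$ classes, so that two points in the same class stay $\delta$-close at times $0,\dots,\ell$.
\end{lemma}

\begin{proof}
Let $x,y$ belong to this set, let $x_k,y_k$ be their iterates, and let $v_k=\exp_{x_k}^{-1}(y_k)$. By \eqref{e.taylor}, $|v_{k+1}-Df_tv_k|\le\eta|v_k|$, where $\eta$ is as small as we wish if $\varepsilon$ is small.

Say that $k$ is an \emph{$s$-time} if $\|v^s_k\|>\frac14(|v_k^c|+\|v^u_k\|)$, a \emph{$u$-time} if $\|v_k^u\|>\frac14(|v_k^c|+\|v_k^s\|)$, and a \emph{$c$-time} otherwise. For small $\eta$, the inequalities \eqref{e.ph} give the usual cone properties:
\begin{itemize}
\item The $s$-times form an initial interval of $[0,\ell]$, on which $\|v^s_k\|$ decreases. So $|v_k|\le5\|v_k^s\|\le5|v_0|$ at these times.
\item The $u$-times form a final interval, on which $\|v^u_k\|$ increases. So $|v_k|\le5|v_\ell|$ at these times.
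\item The $c$-times form an interval, on which $|v_k^c|\ge\frac35|v_k|$. As $Df_t$ preserves the orientation of $E^c$, the sign of $v_k^c$ is constant on it.
\end{itemize}

On $U'_a$ consider the function $\psi_a(x)=(\exp_{z_a}^{-1}x)^c$. If $\varepsilon$ is small, then $|\psi_a|\le1$, and the uniform continuity of the splitting gives
$$|\psi_{a_k}(y_k)-\psi_{a_k}(x_k)-v_k^c|\le\tfrac1{10}|v_k|.$$
At the $c$-times the differences $\psi_{a_k}(y_k)-\psi_{a_k}(x_k)$ therefore have a common sign, and modulus at least $\frac12|v_k|$. At the other times their modulus is at most $6\max\{|v_0|,|v_\ell|\}$. Setting $\Psi(x)=\sum_{k=0}^\ell\psi_{a_k}(x_k)$, we obtain
$$\max_k|v_k|\le2|\Psi(y)-\Psi(x)|+12(\ell+1)\max\{|v_0|,|v_\ell|\}.$$
It remains to classify the points $x$ by the positions of $x_0$ and $x_\ell$ up to a small multiple of $\delta/\ell$, and by the value of $\Psi(x)\in[-\ell-1,\ell+1]$ up to $\delta/4$.
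\end{proof}

For a word $u$ over $\cA$, let $R_T(u)$ be the set of $t\in I$ such that $u$ codes some $T$-valley of $f_t$.

\begin{proposition}\label{p.window}
For all large $T$ and every word $u$ with at most $T^{5/4}+1$ letters, the set $R_T(u)$ is covered by at most $e^{T/100}$ intervals of length $e^{-T/2}$.
\end{proposition}

\begin{proof}
Let $\ell=\lceil\sqrt T\,\rceil$. Cut $I$ into $e^{O(\sqrt T)}$ intervals of length at most $e^{-2\Gamma\ell}$. Fix one of them, $J$, and fix $t_J\in J$. For $t\in J$, $x\in M$ and $k\le\ell$ we have, for large $T$,
$$\ud\big(f_t^k(x),f_{t_J}^k(x)\big)\le\ell e^{-\Gamma\ell}\max\|X\|\le\min\Big\{\varepsilon,\frac1{3T}\Big\}.$$

For each $t\in R_T(u)\cap J$ choose a $T$-valley $x_0,\dots,x_n$ of $f_t$ coded by $u$. Cut $[0,n]$ at the multiples of $\ell$ into at most $T^{3/4}+1$ blocks. On the block starting at time $i$, the $f_{t_J}$-orbit of $x_i$ stays in the balls $U'_a$ prescribed by $u$. So $x_i$ belongs to one of the classes given by Lemma~\ref{l.cover} for this block, the parameter $t_J$ and $\delta=1/(3T)$.

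If two parameters in $J$ give the same classes on all blocks, their valleys are $1/T$-close. By Lemma~\ref{l.rigid} these parameters differ by at most $e^{-T/2}$. The number of choices for $J$ and for the classes is $\exp(O(T^{3/4}\log T))$, which is less than $e^{T/100}$ for large $T$.
\end{proof}

\subsection{All depths at once}

Used at a single depth $T$, Proposition~\ref{p.window} bounds $TV(T)$ in terms of the information carried by the itinerary. Lemma~\ref{l.variation} requires a sum over all depths, so we must show that the same information cannot serve again at each depth. The reason is that the valleys of one depth are determined by the parameter at a much coarser resolution than those of the next depth.

Fix $N\ge1$ and a probability vector $\pi$ with positive entries on $\cB=\cA^N$. For a word $w=b_1\cdots b_m$ over $\cB$, possibly empty, let $|w|=m$ and $\pi(w)=\prod_i\pi(b_i)$. We also read $w$ as a word with $Nm$ letters over $\cA$. Given $T_0$, we set $T_j=4^jT_0$.

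\begin{proposition}\label{p.scales}
For all large $T_0$ there is a set $G=G(N,\pi,T_0)\subset I$ with the following properties.
\begin{itemize}
\item $\Leb(I\setminus G)\to0$ as $T_0\to\infty$.
\item Let $t\in G$, and let $x_0,\dots,x_n$ be an orbit segment of $f_t$ coded by a prefix of a word $w$ over $\cB$. Then the valleys of the sequence $(S_k(x_0))_{0\le k\le n}$ satisfy
$$\sum_{j\ge0}T_jV(T_j)\le16\Big(\log\frac1{\pi(w)}+2|w|+2\Big)+4nT_0^{-1/4}.$$
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Resonant words.} For $j\ge0$, a \emph{cell of level $j$} is the intersection of $I$ with a half-open dyadic interval whose length lies in $(\frac12e^{-T_j/2},e^{-T_j/2}]$. There are at most $4e^{T_j/2}$ non-empty ones. The only cell of level $-1$ is $I$. Each cell is contained in a cell of the previous level.

Say that a word $w$ over $\cB$ is \emph{$j$-resonant at $t$} if, read over $\cA$, it has a subword $u$ with at most $T_j^{5/4}+1$ letters such that $R_{T_j}(u)$ meets the cell of level $j$ containing $t$. A word containing a $j$-resonant word is $j$-resonant. By Proposition~\ref{p.window}, if $T_0$ is large in terms of $N$, then
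\begin{equation}\label{e.res}
\begin{split}
\Leb\{t:\ w\text{ is $j$-resonant at }t\}&\le N|w|\,(T_j^{5/4}+1)\,e^{T_j/100}\cdot3e^{-T_j/2}\\
&\le|w|\,e^{-0.48\,T_j}.
\end{split}
\end{equation}

Let $n_j(w,t)$ be the largest number of disjoint subwords of $w$, over $\cB$, that are $j$-resonant at $t$. A cut destroys at most one of them, so
\begin{equation}\label{e.cut}
n_j(w'w'',t)\le n_j(w',t)+n_j(w'',t)+1.
\end{equation}
For $j\ge-1$ put $\sigma_j=2-2^{-j-1}$ and
\begin{gather*}
\Phi_j(w,t)=\sum_{i=0}^jT_i\,n_i(w,t),\qquad
W_j(w,t)=\pi(w)\exp\big(-\sigma_j|w|+\tfrac18\Phi_j(w,t)\big),\\
Z_j(t)=\sum_wW_j(w,t).
\end{gather*}
As functions of $t$, these are constant on the cells of level $j$. We have $\Phi_{-1}=0$ and $Z_{-1}=\sum_{m\ge0}e^{-m}<2$.

\smallskip
\emph{From one depth to the next.} Fix $j\ge0$ and $t$. Write any word as $w=w_1\cdots w_mw'$, where each $w_i$ is the shortest $j$-resonant prefix of what remains, and $w'$ is not $j$-resonant. Every $j$-resonant subword of $w$ contains the last letter of some $w_i$. Hence $n_j(w,t)\le m$. Using \eqref{e.cut} for the levels below $j$, and $\sum_{i<j}T_i\le T_j$, we get
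$$\Phi_j(w,t)\le\sum_{i=1}^m\Phi_{j-1}(w_i,t)+\Phi_{j-1}(w',t)+2mT_j.$$
Since $\sigma_j-\sigma_{j-1}=2^{-j-1}$, summing over $w$ gives
\begin{equation}\label{e.renewal}
Z_j(t)\le Z_{j-1}(t)\sum_{m\ge0}Y_j(t)^m,
\end{equation}
where
$$Y_j(t)=e^{T_j/4}\sum_{w\ j\text{-resonant at }t}e^{-2^{-j-1}|w|}\,W_{j-1}(w,t).$$

\smallskip
\emph{Exclusion of parameters.} Define $G_{-1}=I$, $G_j=\{t\in G_{j-1}:Y_j(t)\le2^{-j-2}\}$ and $G=\bigcap_jG_j$. Each $G_j$ is a union of cells of level $j$. By \eqref{e.renewal}, on $G_j$ we have
$$Z_j\le2\prod_{i\ge0}(1-2^{-i-2})^{-1}\le4.$$

Let $J\subset G_{j-1}$ be a cell of level $j-1$. The weights $W_{j-1}(w,\cdot)$ are constant on $J$, and their sum is at most $4$. By \eqref{e.res} and the inequality $xe^{-2^{-j-1}x}\le2^{j+1}$,
$$\int_JY_j\,dt\le2^{j+3}e^{(0.25-0.48)T_j}.$$
There are at most $4e^{T_j/8}$ cells of level $j-1$. Markov's inequality now gives
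$$\Leb(G_{j-1}\setminus G_j)\le2^{2j+7}e^{(0.125+0.25-0.48)T_j}\le2^{2j+7}e^{-T_j/10}.$$
The sum of these bounds over $j$ tends to $0$ as $T_0\to\infty$. This proves the first item.

\smallskip
\emph{Counting valleys.} Let $t\in G$. For every word $w$ and every $j$ we have $W_j(w,t)\le4$. Letting $j\to\infty$, we obtain
\begin{equation}\label{e.Phi}
\sum_{j\ge0}T_j\,n_j(w,t)\le8\Big(\log\frac1{\pi(w)}+2|w|+2\Big).
\end{equation}

Take a segment as in the statement, and a family of $V(T_j)$ of its $T_j$-valleys sharing at most endpoints. At most $nT_j^{-5/4}$ of them have length larger than $T_j^{5/4}$. Each of the others determines a subword of $w$ that is $j$-resonant at $t$. Every $T_j$-valley has length at least $2T_j/\Gamma$, which exceeds $N$ if $T_0$ is large. So if we keep every second one, these subwords are disjoint. Therefore
$$V(T_j)\le2n_j(w,t)+nT_j^{-5/4}.$$
The second item follows from \eqref{e.Phi} and $\sum_jT_j^{-1/4}\le4T_0^{-1/4}$.
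\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.typical}]
There are countably many pairs $(N,\pi)$ with $\pi$ rational. By Proposition~\ref{p.scales}, almost every $t\in I$ has the following property: for each such pair, $t\in G(N,\pi,T_0)$ for infinitely many integers $T_0$. Fix such a $t$, and let $\mu$ be a limit of ergodic measures of $f_t$.

Choose a partition $\{A_a\}_{a\in\cA}$ of $M$ with $A_a\subset U_a$ and $\mu(\partial A_a)=0$. For $b=a_0\cdots a_{N-1}$ put $A_b=\bigcap_kf_t^{-k}(A_{a_k})$. Fix $N$, a rational $\pi$, an integer $T_0$ with $t\in G(N,\pi,T_0)$, and an integer $\ell\ge1$.

Let $x\in M$ and let $n$ be a multiple of $N\ell$. Let $w$ be the itinerary of $x$ through the partition during the first $n+N$ iterates, so that $|w|=n/N+1$. Apply Lemma~\ref{l.variation} to $z_i=S_{i\ell}(x)$, $0\le i\le n/\ell$. Its valleys are also valleys of the sequence $S_k(x)$. Since $T_{j+1}=4T_j$, Proposition~\ref{p.scales} gives
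\begin{multline*}
\sum_{i<n/\ell}\big|S_\ell(f_t^{i\ell}(x))\big|\le2\max_{k\le n}S_k(x)-S_n(x)+\frac{2nT_0}\ell\\
+32nT_0^{-1/4}+128\Big(\log\frac1{\pi(w)}+2|w|+2\Big).
\end{multline*}

Let $\nu$ be an ergodic measure. For $\nu$-almost every $x$ we have $S_n(x)/n\to\int\varphi\,d\nu$, and hence
$$\frac1n\Big(2\max_{k\le n}S_k(x)-S_n(x)\Big)\longrightarrow\Big|\int\varphi\,d\nu\Big|.$$
This is the only place where ergodicity is used. Divide the previous inequality by $n$, apply Birkhoff's theorem to $f_t^\ell$ and to $f_t^N$, and integrate with respect to $\nu$. We get
\begin{multline}\label{e.final}
\frac1\ell\int|S_\ell|\,d\nu\le\Big|\int\varphi\,d\nu\Big|+\frac{2T_0}\ell+32T_0^{-1/4}\\
+\frac{128}N\Big(2+\sum_{b\in\cB}\nu(A_b)\log\frac1{\pi(b)}\Big).
\end{multline}

The sets $A_b$ have $\mu$-null boundaries, so \eqref{e.final} passes to the limit and holds with $\mu$ in place of $\nu$. We now take four limits, in this order.
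\begin{itemize}
\item Let $\ell\to\infty$. The left-hand side tends to $\int|\lambda^c|\,d\mu$.
\item Let $T_0\to\infty$ along the integers with $t\in G(N,\pi,T_0)$.
\item Take the infimum over the rational positive vectors $\pi$. The last sum becomes the entropy of the partition $\{A_b\}$ with respect to $\mu$.
\item Let $N\to\infty$.
\end{itemize}
The result is
$$\int|\lambda^c|\,d\mu\le\Big|\int\lambda^c\,d\mu\Big|+128\,h_\mu(f_t).$$
Finally, $\int|\lambda^c|\,d\mu-|\int\lambda^c\,d\mu|=2\min\{\chi^+(\mu),\chi^-(\mu)\}$.
\end{proof}

\section{Open sets of diffeomorphisms: proofs of Theorems~\ref{t.dense} and~\ref{t.both}}

Every $f\in\PH^2_+(M)$ belongs to a monotone family: take for $X$ a smooth approximation of $e^c$. If $f$ is $C^r$, then $f_t\to f$ in the $C^r$ topology as $t\to0$.

\begin{proof}[Proof of Theorem~\ref{t.dense}]
Let $\mathcal D$ be the set of $g\in\cN^r(M)$ such that every limit $\mu$ of ergodic measures of $g$ satisfies $\min\{\chi^+(\mu),\chi^-(\mu)\}\le64\,h_\mu(g)$. Any non-empty open subset of $\cN^r(M)$ contains a $C^2$ diffeomorphism, and hence a piece of a monotone family. By Theorem~\ref{t.typical} it meets $\mathcal D$. So $\mathcal D$ is dense.

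For $g\in\mathcal D$, the measure $\mu=\alpha\mu_P+(1-\alpha)\mu_Q$ has zero entropy, while $\chi^+(\mu)$ and $\chi^-(\mu)$ are positive. Hence it is not a limit of ergodic measures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.both}]
By (P) and the ergodic decomposition, for every $g\in\cU$ the finite convex combinations of hyperbolic periodic measures are dense among the invariant measures.

The space $\cX=\cU\cap\diff^r(M)$ satisfies the hypothesis of Lemma~\ref{l.baire}. Indeed, we first approximate by a $C^2$ diffeomorphism if necessary, and then apply Proposition~\ref{p.connecting} to a monotone family through it. The lemma gives the first item.

For the second item, let $g\in\cU\cap\mathcal D$. The finite convex combinations of hyperbolic periodic measures that give positive weight to orbits of both indices are still dense among the invariant measures. Each of them has zero entropy and has $\chi^+,\chi^->0$, so it lies outside the closure of the set of ergodic measures. This closure therefore has empty interior.
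\end{proof}

\end{document}
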